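# A short proof of the Gabai–Kazez theorem on genuine laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai and Kazez proved that a closed atoroidal 3-manifold with a genuine lamination has word hyperbolic fundamental group. We give a short proof that quotes no form of the Ubiquity Theorem and uses no Ricci flow. A count of polygons bounds the wrapping number of a loop around a certain link. Collapsing the cusps of one piece of the link exterior onto circles turns this bound into an area bound.

## 1. Introduction

Throughout, $M$ is a closed connected orientable 3-manifold, $\tilde M$ is its universal cover, and $G=\pi_1M$. We call $M$ *atoroidal* if $G$ contains no $\mathbb Z^2$. A *closed complementary region* of a lamination $\lambda$ is the path-metric completion of a component of $M-\lambda$. An essential lamination is *genuine* if some closed complementary region is not an $I$-bundle.

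**Theorem** (Gabai–Kazez [GK]). *If $M$ is atoroidal and contains a genuine lamination, then $G$ is word hyperbolic.*

Let $K\subset M$ be a link, and let $w$ be a loop in $M-K$ that is null-homotopic in $M$. Its *wrapping number* $\operatorname{wr}(w)$ is the least number of points in which a singular spanning disc transverse to $K$ meets $K$. We say that $K$ has *linear wrapping* if there is a constant $C$ such that
$$\operatorname{wr}(w)\le C|w|\qquad\text{for all } w\in\ker\big(\pi_1(M-K)\to G\big).$$
Here $|w|$ is word length, and the choice of finite generating set does not matter.

A manifold with an essential lamination is irreducible and aspherical, so the theorem follows from two propositions.

**Proposition A.** *If $M$ contains a genuine lamination, then it contains a link, possibly empty, with Haken exterior and linear wrapping.*

**Proposition B.** *If $M$ is irreducible, aspherical and atoroidal, and contains such a link, then $G$ is word hyperbolic.*

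### Previous proofs

- Gabai and Kazez obtain a link from characteristic submanifold theory. They make the lamination nowhere dense, normalize a spanning disc against it, and compute an index. They then quote Gabai's Ubiquity Theorem, which comes from his theory of semi-Euclidean laminations [Ga].
- Lackenby [La, Theorem 2.1] gave a shorter proof of a version of the Ubiquity Theorem, and reports that Thurston also observed it. This is the simplest replacement I know for that step. It uses pleated surfaces, boundary compressions of singular planar surfaces, and cone metrics from the proof of the hyperbolic Dehn surgery theorem. It assumes that the link exterior is hyperbolic. Applying it here therefore also needs Thurston's theorem for Haken manifolds and a treatment of non-hyperbolic exteriors.
- The theorem also follows from Perelman's proof of geometrization [Pe].

### What is new

The statement is not new. The proof is simpler in three places.

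1. Proposition B is proved directly, for an arbitrary link. We single out one piece of the exterior and map it to $M$, sending each cusp onto a circle. The only estimate then needed is that a hyperbolic triangle has area at most $\pi$. There are no least area discs, limit laminations, pleated surfaces or cone metrics.
2. The wrapping bound cuts an arbitrary spanning disc along finitely many leaves. It needs no Reeb stability and no reduction to nowhere dense laminations.
3. The link is found with the Loop Theorem, without characteristic $I$-bundles.

The two-step plan, the use of cores of annuli, and the idea of an Euler characteristic count come from [GK]. Measuring area in a hyperbolic link exterior comes from [La]. Cutting along product discs is Gabai's sutured manifold technique, and straightening triangles goes back to Gromov and Thurston. No lemma of [GK], [Ga] or [La] is used.

## 2. Quoted results

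**(Q1) Essential laminations** [GO]. If $\lambda\subset M$ is essential, then $M$ is irreducible and $\tilde M\cong\mathbb R^3$. In particular $G$ is torsion-free. After splitting finitely many leaves, $\lambda$ lies in a fibred neighbourhood $U$ of an essential branched surface, is transverse to the fibres, and contains the horizontal boundary of $U$. The leaves of the lifted lamination $\tilde\lambda$ are properly embedded planes, and a lifted fibre of $U$ meets each of them at most once.

The splitting preserves genuineness, so we assume it has been done. Then $M$ is covered by lamination charts whose lifts meet each leaf of $\tilde\lambda$ in at most one plaque. Call these charts *small*.

**(Q2) The Loop Theorem** [St; Ha, Theorem 3.1]. Let $W$ be a compact 3-manifold and $\sigma\subset\partial W$ a closed 1-manifold. Suppose a loop $\omega$ is essential in $\partial W$, is null-homotopic in $W$, and crosses $\sigma$ transversally $j$ times. Then some properly embedded disc has boundary that is essential in $\partial W$ and crosses $\sigma$ at most $j$ times.

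The bound on crossings comes with the usual tower proof, which builds the new boundary from arcs of $\omega$, each used at most once. See also [Jo, §2].

**(Q3) Haken manifolds** [Th; Ka; Ot]. A compact orientable Haken manifold with empty or toral boundary can be cut along finitely many disjoint incompressible tori into pieces, each of which is Seifert fibred or has a complete finite-volume hyperbolic interior.

**(Q4) Gromov's criterion** [Gr; Br]. Fix a Riemannian metric on $M$ and finitely many piecewise smooth based loops generating $G$. If every null-homotopic word of length $n$ in these loops bounds a singular disc of area $O(n)$, then $G$ is word hyperbolic.

The deepest input is (Q3), and I know of no proof of the theorem that avoids it. Some form of it has to be used or reproved, because the theorem includes word hyperbolicity for closed atoroidal Haken manifolds [GK, Remark 0.2(iii)]. It does not apply to non-Haken $M$, which is the case the theorem was proved for. We apply it to the link exterior.

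## 3. The link

Let $V$ be a closed complementary region that is not an $I$-bundle. A *decomposition* of $V$ is an expression $V=W\cup J$ as a union of codimension-zero submanifolds such that:

- $W$ is compact;
- $J$ is an $I$-bundle over a surface, possibly noncompact, disconnected or empty, and its $\partial I$-subbundle is $J\cap\partial V$;
- $A=W\cap J$ is the part of $J$ over the boundary of its base, and is a finite union of annuli;
- each fibre of $J$ lifts to an arc joining two different leaves of $\tilde\lambda$.

Taking $J=V\cap U$ gives one decomposition. In any decomposition $W\ne\emptyset$, since $V$ is not an $I$-bundle.

A *region* $\tilde V$ is the closure of a component of the preimage of $\operatorname{int}V$ in $\tilde M$. Each leaf separates $\tilde M$, so $\tilde V$ meets a lifted small chart in at most one slab. Thus $\partial\tilde V$ is a locally finite union of planes. By van Kampen's theorem $\tilde V$ is simply connected, so it is a universal cover of $V$.

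Call the components of the preimages of $W$, $J$ and $A$ in $\tilde V$ the *$W$-pieces*, *$J$-pieces* and *walls*.

**Lemma.** *There is a decomposition such that, in each region,*

1. *every wall is a strip $\mathbb R\times I$;*
2. *no two $J$-pieces join the same pair of leaves.*

*Proof.* Let $\kappa$ be the sum of the squares of the genera of the components of $\partial W$. Surgery on $\partial W$ along a simple closed curve never increases $\kappa$, and decreases it if the curve is essential. Choose a decomposition that minimizes first $\kappa$ and then the number of annuli.

(1) Suppose a wall is not a strip, so that it is a compact annulus. Its boundary circles bound discs in two different leaves. These discs and the wall form a sphere, which bounds a ball $B\subset\tilde M$. Leaves are unbounded and do not cross this sphere, so $B\subset\tilde V$. Any other wall in $B$ is compact and cuts off a smaller ball, so we may assume that $B$ is a piece.

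Since $G$ is torsion-free, $B$ projects homeomorphically to a component $D^2\times I$ of $W$ or of $J$, meeting $A$ in $\partial D^2\times I$. Transfer this component to the other side. This deletes a ball from $W$ or attaches a 2-handle to $W$. So $\kappa$ does not increase and $A$ loses an annulus, a contradiction.

We record some consequences of (1). The pieces are simply connected, and the graph dual to the walls is a tree. Each $J$-piece is a product joining two different leaves, and its walls join the same two leaves. Hence a leaf meets a wall in at most one line, and that line separates the leaf. Any path in a leaf of $\partial\tilde V$ can therefore be homotoped within the leaf, rel endpoints, to cross each wall at most once. Call such a path *tight*. A tight path follows a geodesic of the tree.

(2) Suppose two $J$-pieces both join the leaves $L$ and $L'$. Connect them by a tight path in $L$ and by a tight path in $L'$. These follow the same geodesic, so both cross some $W$-piece $\tilde W$ from a wall $a$ to a different wall $a'$. Join the two subpaths in $\tilde W$ by arcs across $a$ and $a'$.

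The resulting loop in $\partial\tilde W$ is null-homotopic in $\tilde W$. It is essential in $\partial\tilde W$, because it crosses the core line of $a$ exactly once. Project it to $W$ and apply (Q2), with $\sigma$ the cores of $A$. After an isotopy, we obtain an embedded disc $\Delta\subset W$ whose boundary is essential in $\partial W$ and meets $A$ in at most two fibres.

- If there is no fibre, a lift of $\partial\Delta$ bounds a disc in a leaf. That disc misses the boundary lines of the walls, since they are unbounded. So $\partial\Delta$ is inessential in $\partial W$, which is false.
- If there is one fibre, its lift has both ends on one leaf, which is also false.

So $\Delta$ is a square with two opposite sides fibres and the other two in $\partial V$. Transfer a neighbourhood of $\Delta$ from $W$ to $J$, and extend the fibration over it. This gives a decomposition with smaller $\kappa$, a contradiction. ∎

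Fix this decomposition, and let $K$ be the union of the cores of the annuli of $A$.

If $K=\emptyset$, then $V=W$ is compact. A component of $\partial V$, pushed inward, is a closed two-sided incompressible surface. So $M$ is Haken, and Proposition A holds with the empty link.

If $K\ne\emptyset$, each component of $K$ is essential in $M$ by (1), and so does not lie in a ball. The exterior of $K$ is therefore irreducible with nonempty boundary, hence Haken. It remains to prove linear wrapping.

## 4. Linear wrapping

Represent generators of $\pi_1(M-K)$ by based loops made of finitely many *edges*. Each edge is to lie in a small chart and cross each plaque at most once, transversally. Such loops exist because two nearby points can be joined by a zigzag of two such edges. A lifted edge meets each leaf at most once.

By general position, the vertices miss $\partial V\cup A$, and the edges meet $A$ transversally in finitely many points of $\operatorname{int}A-K$. Make these points vertices too. Since $W$ is compact, only finitely many of the arcs in which the loops cross $V$ meet $W$. Add a vertex in the interior of each such arc.

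A nonempty word $w$ that is trivial in $G$ lifts to a loop $\gamma\subset\tilde M$ with $n=O(|w|)$ vertices. By construction:

> (∗) An arc in which $\gamma$ crosses a region, and which contains no vertex, lies in a $J$-piece and joins two different leaves.

We show that $\operatorname{wr}(\gamma)\le 25n$, computing wrapping numbers in $\tilde M$ with respect to the preimage $\tilde K$ of $K$.

Take any singular disc $f\colon D\to\tilde M$ spanning $\gamma$. It meets finitely many components of $\tilde K$, and these lie in finitely many regions $V_1,\dots,V_r$. Perturb $f$ rel boundary to be transverse to $F=\bigcup\partial V_i$, which is a locally finite union of disjoint planes.

The arcs of $f^{-1}(F)$ cut $D$ into discs, which we call *polygons*. For a polygon $P$, let $k=k(P)$ be the number of these arcs in $\partial P$, and call them its *leaf sides*. Let $v=v(P)$ be the number of vertices of $\gamma$ on $\partial P$. The graph dual to the arcs is a tree, so
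$$\sum_P(k-2)=-2,\qquad \sum_P v=n. \tag{1}$$
If $k\le1$ then $v\ge1$, because no edge meets a leaf twice.

**Claim.** *We have $\operatorname{wr}(f|\partial P)\le v+4k$. If $k=2$ and $v=0$, then $\operatorname{wr}(f|\partial P)=0$.*

*Proof.* The part of $\operatorname{int}P$ outside all circles of $f^{-1}(F)$ maps into one component of $\tilde M-F$. Suppose this component is not the interior of any $V_i$. Then that part misses $\tilde K$. Capping off the outermost circles in their leaves shows that the wrapping number is $0$.

So assume that $f(\partial P)\subset V_i$. Make each leaf side tight. This does not change the wrapping number, since leaves miss $\tilde K$. Span the resulting loop by a singular disc in $V_i$, transverse to the walls.

Walls are strips, so we may remove all circles from their preimage. Call the remaining arcs *rungs*. Homotope each rung within its wall, rel endpoints, so that it crosses the core line at most once, and not at all if both ends lie on one leaf. The disc now meets $\tilde K$ only on rungs of two kinds, at most once on each.

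*Rungs with an end on $\gamma$.* That end is a vertex, so there are at most $v$ of these.

*Rungs joining leaf sides in different leaves.* Fix two leaf sides, lying in leaves $L\neq L'$. A rung between them lies in a wall joining $L$ to $L'$. By part (2) of the Lemma, all such walls bound the same $J$-piece. A tight path crosses at most two walls of a given piece, so at most two rungs join these two sides. The pairs of sides joined by rungs are the edges of a simple outerplanar graph on $k$ vertices, which has at most $2k$ edges. So there are at most $4k$ rungs of this kind.

This proves the inequality. Now let $k=2$ and $v=0$. By (∗), the two arcs of $\gamma$ on $\partial P$ lie in $J$-pieces joining the same two leaves. By the Lemma these pieces coincide. The tight leaf sides stay in this piece, so there are no rungs. ∎

Every polygon therefore satisfies
$$\operatorname{wr}(f|\partial P)\le 12(k-2)+25v.$$
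Indeed, the right side is at least $v+4k$ when $v\ge1$ or $k\ge3$, and the only other case is $k=2$, $v=0$. Gluing spanning discs for the polygons and using (1) gives $\operatorname{wr}(\gamma)\le25n-24$. This proves Proposition A. ∎

## 5. From wrapping to area

We now prove Proposition B. The lamination plays no further role. Let $N$ be the exterior of $K$, cut along tori as in (Q3).

**Step 1. For some piece $H$, the map $\varphi\colon\pi_1H\to G$ is onto.**

Let $T$ be a cutting torus. It compresses in $M$, because $G$ contains no $\mathbb Z^2$. Since $M$ is irreducible, $T$ bounds a solid torus or lies in a ball. In either case $T$ separates $M$, and it has a side $Z_T$ such that $\pi_1Z_T$ and $\pi_1T$ have the same image in $G$. The same holds for a component $T$ of $\partial N$, with $Z_T$ the tube around the corresponding component of $K$.

The graph dual to the cutting tori is a finite tree. Orient the edge of each $T$ away from $Z_T$, and let $H$ be the piece at a sink. Then $M$ is the union of $H$ and the sets $Z_T$ with $T\subset\partial H$. By van Kampen's theorem, $\varphi$ is onto.

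Call an element of $\pi_1H$ *peripheral* if it is conjugate into the group of a boundary torus. From now on, word length is measured in $\pi_1H$.

**Step 2. There is a constant $C$ such that every $w\in\ker\varphi$ is a product of at most $C|w|$ peripheral elements of $\ker\varphi$.**

By linear wrapping, a loop in $\operatorname{int}H$ representing $w$ bounds a singular disc that meets $K$ in at most $C|w|$ points. Make the disc transverse to $\partial H$, and consider the outermost circles of the preimage of $\partial H$. The part of the disc outside them maps into $H$. So $w$ is a product of peripheral elements of $\ker\varphi$, one for each outermost circle.

A circle that encloses no point of $K$ is null-homotopic in $M-K$. It is then null-homotopic in $H$, since $\pi_1H\to\pi_1N$ is injective. The other outermost circles number at most $C|w|$.

**Step 3. If $H$ is hyperbolic, then $G$ is word hyperbolic.**

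Identify $X=\mathbb H^3/\pi_1H$ with $H\cup(\partial H\times[0,\infty))$. For each torus $T\subset\partial H$, the image of $\pi_1T$ in $G$ is trivial or infinite cyclic, because $G$ is torsion-free and contains no $\mathbb Z^2$. As $M$ is aspherical, the inclusion of $T$ is homotopic to a smooth composite
$$T\to S^1\to M$$
such that every loop in $T$ that is null-homotopic in $M$ is already null-homotopic in $S^1$.

Define $\Phi\colon X\to M$ to be the inclusion on $H$, this homotopy on $T\times[0,1]$, and this composite on each $T\times\{t\}$ with $t\ge1$. Then $\Phi$ is Lipschitz on a compact set and has rank at most one outside it. Hence **$\Phi$ multiplies areas by at most a constant $c$.** Let $\Psi\colon\mathbb H^3\to M$ be the covering projection followed by $\Phi$.

Let $p\in\ker\varphi$ be parabolic and let $y\in\mathbb H^3$. We claim that

> (∗∗) the loop $\Psi[y,py]$ bounds a singular disc of area at most $c\pi$.

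Consider the geodesic triangle whose vertices are $y$, $py$ and the fixed point of $p$. Its area is at most $\pi$. Its two infinite sides are identified by $p$, so it gives a half-infinite singular cylinder in $X$ running out a cusp. Truncate the cylinder at a loop in $T\times[1,\infty)$ and apply $\Phi$. The end loop contracts through $S^1$, and this contraction has zero area. This proves (∗∗).

Fix $o\in\mathbb H^3$ and a finite symmetric generating set $S$ of $\pi_1H$. By Step 1, the loops $\ell_s=\Psi[o,so]$ for $s\in S$ generate $G$. Suppose that $\ell_{s_1}\cdots\ell_{s_n}$ is null-homotopic in $M$. Nontrivial peripheral elements are parabolic, so Step 2 gives
$$s_1\cdots s_n=p_1\cdots p_m,\qquad m\le Cn,$$
where each $p_j\in\ker\varphi$ is parabolic. Form the closed geodesic polygon with successive vertices
$$o,\quad s_1o,\quad \dots,\quad s_1\cdots s_no=p_1\cdots p_mo,\quad \dots,\quad p_1p_2o,\quad p_1o.$$
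Coning from $o$ spans it by at most $n+m$ geodesic triangles, of total area at most $\pi(n+m)$.

Apply $\Psi$. The first $n$ sides become the given loop. Each of the other $m$ sides has the form $[y,py]$ with $p$ conjugate to some $p_j$, so its image can be capped off by (∗∗). The given loop therefore bounds a singular disc of area at most
$$c\pi(n+2m)\le c\pi(1+2C)\,n.$$
By (Q4), $G$ is word hyperbolic.

**Step 4. If $H$ is Seifert fibred, then $G$ is word hyperbolic.**

Let $h\in G$ be the image of a regular fibre. By Step 1, $\langle h\rangle$ is normal in $G$. By Step 2, $G/\langle h\rangle$ is obtained from the group of the base orbifold by killing powers of boundary curves. So it is the group of a compact 2-orbifold, and is virtually the group of a compact surface. Such a group is word hyperbolic unless it contains $\mathbb Z^2$, and is finite unless it has an element of infinite order.

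If $h=1$, we are done. Otherwise $\langle h\rangle\cong\mathbb Z$. An element $g$ of infinite order modulo $\langle h\rangle$ would give $\langle g^2,h\rangle\cong\mathbb Z^2$. So $G/\langle h\rangle$ is finite, and $G$ is virtually cyclic, hence word hyperbolic.

This proves Proposition B and the Theorem. ∎

**Remark.** Orientability is part of the definition of an essential lamination in [GK], but it can be dropped. A closed non-orientable 3-manifold has positive first Betti number. If it has an essential lamination, its orientation cover is therefore Haken. In the atoroidal case, Proposition B applies to that cover with $K=\emptyset$.
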